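\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{char}}\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\tL}{\mathbf L}\newcommand{\tU}{\mathbf U}
\newcommand{\tS}{\mathbf S}\newcommand{\tO}{\mathbf O}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A sharp bound for irreducible symmetrizations of cross-characteristic modules of finite classical groups}
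\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a quasisimple finite classical group, $W$ an irreducible cross-characteristic module for $H$, and $G$ the smallest classical algebraic group on $W$ containing the image of $H$. For all but finitely many $H$, and with no hypothesis on $W$, we show that a $G$-module which is irreducible for $H$ is a Frobenius twist of a restricted module of degree at most $4$. Degree greater than $1$ occurs only for Weil modules and over fields of order at most $9$. The bound $4$ is attained by $\Sp_{2m}(3)$. In characteristic $0$ we list the examples of degree at least $3$.
\end{abstract}

\section{Introduction}

By Aschbacher's theorem \cite{Asch}, a maximal subgroup of a finite classical group is either geometric or the normalizer of an absolutely irreducible quasisimple subgroup $H$. To decide which of these normalizers are maximal, one must know when an irreducible module for a larger quasisimple group stays irreducible on $H$. We study this question when $H$ is classical and the larger group is classical in a different characteristic.

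Throughout, $H$ is a quasisimple classical group over $\F_q$, of characteristic $p$, and $k$ is an algebraically closed field with $\ch(k)\ne p$. Let $W$ be a nontrivial irreducible $kH$-module. Let $G$ be the simply connected version of the smallest of $\SL(W)$, $\Sp(W)$, ${\rm SO}(W)$ containing the image of $H$, and let $\ell$ be its rank. For a restricted weight $\lambda=\sum a_i\lambda_i$ put
\[
e(\lambda)=\sum\min(i,\ell+1-i)\,a_i\ \text{ if }G=\SL(W),\qquad e(\lambda)=\sum ia_i\ \text{ otherwise.}
\]
An irreducible $kG$-module has the form $V=\bigotimes_sV_G(\mu_s)^{F^s}$, where the $\mu_s$ are restricted and $F$ is the Frobenius morphism. Its \emph{degree} is $e(V)=\sum e(\mu_s)$. The modules of degree $1$ are the twists of $W$ and $W^*$.

The \emph{Weil modules} of $\SU_n(q)$, and of $\Sp_{2m}(q)$ with $q$ odd, are the nontrivial composition factors of their Weil representations. The \emph{unitary Weil modules} of $\Sp_{2m}(q)$ are the nontrivial composition factors of the restriction of the Weil representation of $\SU_{2m}(q)$.

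\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose that $|H|>C$, that $e=e(V)\ge2$, and that $V|_H$ is irreducible. Then $V$ is a Frobenius twist of a restricted module, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $H$ is of type $\Sp_{2m}(3)$, $W$ is a Weil module, and $e\le4$.
\item $H$ is of type $\SU_n(2)$, $W$ is a Weil module, and $e\le3$.
\item $H$ is of type $\SU_n(3)$ or $\Sp_{2m}(q)$ with $q\in\{5,7,9\}$, $W$ is a Weil module, and $e=2$.
\item $H$ is of type $\Sp_{2m}(q)$ with $q\in\{2,3\}$, $W$ is a unitary Weil module, and $e=2$.
\end{enumerate}
\end{theorem}

The closest earlier result is that of Magaard, R\"ohrle and Testerman \cite{MRT}. They assume that $W$ is \emph{$Q$-linear large} (see Section 2), and prove that $V|_H$ is then reducible for $e\ge2$, except possibly for twisted products of two factors when $q\le3$. Without that hypothesis they expect $e\le4$ for large $q$, and they report the bound $e\le17$ for the Weil modules of $\Sp_{2m}(3)$. Theorem \ref{main} removes the hypothesis and gives $e\le4$ for every $q$. It also removes their exception.

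\begin{cor}\label{large}
If $|H|>C$ and $W$ is $Q$-linear large, then $V|_H$ is reducible whenever $e(V)\ge2$.
\end{cor}

The bounds in (a) and (b) are best possible.

\begin{theorem}\label{examples}
Suppose that $\ch(k)=0$, $|H|>C$ and $e(\lambda)\ge3$. Then $V_G(\lambda)|_H$ is irreducible if and only if $W$ is a Weil module and, up to duality, $\lambda$ is as follows.
\[
\begin{array}{|l|l|l|l|}\hline
H&\dim W&e(\lambda)=3&e(\lambda)=4\\ \hline
\Sp_{2m}(3)&(3^m+1)/2&\lambda_3,\ \lambda_1+\lambda_2,\ \lambda_2+\lambda_\ell&\lambda_1+\lambda_3\\
\Sp_{2m}(3)&(3^m-1)/2&3\lambda_1,\ \lambda_1+\lambda_2,\ 2\lambda_1+\lambda_\ell&2\lambda_1+\lambda_2\\
\SU_n(2)&\text{any}&\lambda_1+\lambda_2&\text{none}\\ \hline
\end{array}
\]
The two modules of degree $4$ are irreducible for all $m\ge4$, also when $\ch(k)\ge5$.
\end{theorem}

\begin{cor}\label{square}
For $m\ge4$, the group $\Sp_{2m}(3)$ has an irreducible complex module of dimension $(3^{2m}-1)/8$ whose alternating square is irreducible.
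\end{cor}

Tensor products and squares were studied by Magaard and Tiep \cite{MT} and by Magaard, Malle and Tiep \cite{MMT}. Irreducible symmetric and alternating cubes of Weil modules are known from \cite{MT,GMT}, and Guralnick and Tiep \cite{GT} treated ${\rm Sym}^e(W)$ for $e\ge4$. The examples of degree $4$ resemble those found for Clifford groups in \cite{ZKGG}. The family in Corollary \ref{square} appears to have been missed in \cite{MMT}, according to which only Weil modules and finitely many exceptions occur for odd $p$. Our proof uses \cite{MMT} only for groups of bounded rank over large fields.

We now describe the method. The dimension estimates of \cite{MRT}, which follow a strategy of Liebeck and Seitz, are not strong enough for the smallest modules. For these we use Howe's notion of rank \cite{Howe}. It was developed for complex representations of finite groups in \cite{GH,MG,Kriz}, and the corresponding spectra were used in cross characteristic in \cite{GMST}. Theorem \ref{rank} shows, in every characteristic other than $p$, that a weight space of maximal rank in an irreducible module of small rank is irreducible for its stabilizer. In $V$ this weight space is an induced module for a small classical group. Mackey's formula then shows that it is almost always reducible.

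Two things are left open. First, we have not computed $C$, so finitely many groups are not covered. Some must be excluded: $\Sp_6(2)$ and $4_1.{\rm PSL}_3(4)$ give examples outside Theorem \ref{main}, see \cite[\S1]{MRT}. Secondly, for $e=2$, and in positive characteristic, we do not decide exactly which of the few weights allowed by Theorem \ref{main} give irreducible restrictions.

\section{Notation}

As $|H|$ is large, we may replace $H$ by its simply connected version, which need not be faithful on $W$. We say that $H$ has type $\tL$, $\tU$, $\tS$ or $\tO$ according as it is linear, unitary, symplectic or orthogonal. Its natural module $N$ has dimension $n$ over a field $\F$ and Witt index $m$, with $m=\lfloor n/2\rfloor$ in type $\tL$. We take $n\ge4$ in type $\tS$. In type $\tO$ we take $n\ge7$, with $n$ even if $q$ is even. Put $\nu=|N|$ and $d=\dim W$. We write $c$ for various positive constants, which are absolute unless stated otherwise, and $b(A)$ for the largest dimension of an irreducible $kA$-module.

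Let $P_1$ be the stabilizer of a singular $1$-space and $Q=O_p(P_1)$. We call $W$ \emph{$Q$-linear} if a nontrivial linear character $\chi$ of $Q$ occurs in $W$, and \emph{$Q$-special} otherwise. It is \emph{$Q$-linear large} if some such $W_\chi$ has an irreducible submodule of dimension greater than $1$ for $L_\chi^\infty$, where $L_\chi$ is the stabilizer of $\chi$ in a Levi complement. By \cite[Table 2]{MRT}, each $P_1$-orbit of such characters has length at least $q^\alpha/c$, and $[H:P_1]\le cq^\beta$. Here $(\alpha,\beta)$ is
\[
(n-1,n-1),\quad(\max(2n-5,2),\,2n-3),\quad(n-2,n-1),\quad(n-3,n-2)
\]
in types $\tL,\tU,\tS,\tO$ respectively. Note that $2\alpha>\beta$.

From now on, in type $\tL$ we replace $N$ by $N\oplus N^*$ with its natural form. Subspaces are then pairs $Y=Y_+\oplus Y_-$, linear algebra is done in each component, and $\GL(Y)$, $\SL(Y)$ have two factors. A subspace of dimension $i$ has both components of dimension $i$. The one exception is a maximal totally singular subspace $X_+\oplus X_+^\perp$, where $\dim X_+=m$.

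For a totally singular subspace $Y$, let $P_Y$ be its stabilizer and $Q_Y=O_p(P_Y)$. Let $Z_Y\le Q_Y$ be the centralizer of $Y^\perp$, and $L_Y$ the quasisimple classical group on $Y^\perp/Y$ in a Levi complement. We identify the characters of $Z_Y$ with \emph{forms} on $Y$. These are pairings of $Y_+$ with $Y_-$, hermitian forms, quadratic forms and alternating forms, in types $\tL,\tU,\tS,\tO$ respectively. The rank and radical of a quadratic form are those of its polar form.

Fix a maximal totally singular subspace $X$, and put $P=P_X$, $U=Z_X$ and $N_0=X^\perp/X$. Then $Q_X/U\cong X\otimes N_0$. The coset of $y\otimes v$ contains an Eichler transformation, which commutes with the isometries fixing $y$ and $v$. The \emph{rank} of a $kH$-module $M$ is the largest rank of a $U$-weight of $M$. We write $j\ge1$ for the rank of $W$. Given a form $\psi$ on $X$, we use the following notation:
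\begin{itemize}
\item $f_\psi\in kU$ is its idempotent, and $M_\psi=f_\psi M$;
\item $\Sigma$ is its stabilizer in $P$, and $R$ is its radical;
\item if $\psi$ vanishes on $R$, then $E=X/R$ and $I$ is the isometry group of $E$.
\end{itemize}

A $Q$-special module can exist only in type $\tU$, or in type $\tS$ with $q$ odd. In these types, for $m\ge2$, $W$ is $Q$-special if and only if no $U$-weight has a singular vector outside its radical. Indeed, let $P_1$ fix $\langle v\rangle\le X$. Then $[Q,Q]$ is trivial on $W_\psi$ exactly when $v$ is singular for $\psi$, and $U\cap Q$ is trivial on $W_\psi$ exactly when $v\in R$. Moreover the $P_1$-conjugates of $U\cap Q$ generate $Q$. So a $Q$-special module has $j=1$ in type $\tU$, and $j\le2$ in type $\tS$.

In the same two types, a nondegenerate space $E$ of dimension $r$ with isometry group $I$ gives the \emph{oscillator module} $\omega_E$ of $H\times I$, see \cite{Ger,GH}. We have $\omega_{E\perp E'}=\omega_E\otimes\omega_{E'}$, and $r=1$ gives the Weil representations. Duality and Frobenius twists rescale the form on $E$. There is a decomposition
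\begin{equation}\label{model}
\omega_E=\bigoplus_{y\in\Hom(X,E)}\omega_y,\qquad\dim\omega_y=\delta^r,
\end{equation}
where $\delta=q$ in type $\tU$ with $n$ odd, and $\delta=1$ otherwise. The group $U$ acts on $\omega_y$ by the pull-back of the form along $y$, while $P$ and $I$ permute the summands naturally. In type $\tS$, for an anisotropic plane $E$, the module $\omega_E$ is the restriction of the Weil representation of $\SU_{2m}(q)$. We take this as the definition when $q$ is even; then \eqref{model} still describes the action of $P$.

\section{Some weight theory}

Except in Sections 4 and 9, we assume that $V|_H$ is irreducible, that $e=e(V)\ge2$, and that $|H|$ is large.

\begin{lemma}\label{dim}
We have $e<3n$ and $\dim V\ge(d/3e)^e$.
\end{lemma}
\begin{proof}
By \cite[4.7--4.9]{MRT}, for $\ell\ge7$ a restricted module $V_G(\mu)$ has dimension at least $\binom{\ell}{e(\mu)}$ if $e(\mu)\le(\ell+1)/2$, and at least $2^\ell/(\ell+1)$ otherwise. By \cite{LS}, $\ell\ge d/3\ge\nu^{1/4}/3$, so $\ell/3n>\nu^{1/6}$. Since $\dim V\le|H|^{1/2}\le\nu^{n/2}$, each $e(\mu_s)$ is less than $3n$. Hence $\dim V\ge\prod(\ell/e(\mu_s))^{e(\mu_s)}>\nu^{e/6}$, and both claims follow.
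\end{proof}

Thus $\mu_s$ is given by a partition of $e(\mu_s)$ or, if $G=\SL(W)$, by a pair of partitions. Accordingly there is a product $T=W_1\otimes\dots\otimes W_e$ of twists of $W$ and $W^*$, with a maximal vector $v^+$, such that $V$ is a quotient of $kGv^+$. The vector $v^+$ involves only the first $e$ vectors of a standard basis of $W$ and, if $G=\SL(W)$, the duals of the last $e$. The next lemma is a variant of the main estimate of \cite{MRT}.

\begin{lemma}\label{frob}
Let $P_0\le H$, and let $\Omega$ be a $P_0$-orbit of linear characters of a normal $p$-subgroup of $P_0$. Suppose that $\Omega_0\subseteq\Omega$ satisfies $\sum_{\chi\in\Omega_0}\dim W_\chi\ge2e$, and that $A\le P_0$ fixes $\Omega_0$ pointwise. Then
\[
\bigl(|\Omega|/(6e|\Omega_0|)\bigr)^e\le[H:A].
\]
\end{lemma}
\begin{proof}
Let $S$ be the sum of the $W_\chi$ with $\chi\in\Omega_0$, together with the $W_{\chi^{-1}}$ if $G\ne\SL(W)$. Then $S$ is an $A$-direct summand of $W$, nondegenerate if $G\ne\SL(W)$, and $2e\le\dim S\le2|\Omega_0|d/|\Omega|$. We may therefore choose the standard basis so that $v^+$ lies in the product of the corresponding twists of $S$ and $S^*$. So $V$ has a nonzero $A$-submodule of dimension at most $(\dim S)^e$, and $\dim V\le[H:A](\dim S)^e$. Now apply Lemma \ref{dim}.
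\end{proof}

Let $\hat V$ be the irreducible $\GL(W)$-module defined by the same partitions and twists as $V$. It is a composition factor of $T$.

\begin{lemma}\label{hat}
Every weight of $T$ involving $e$ distinct basis vectors occurs in $\hat V$. Moreover $V$ is a $G$-composition factor of $\hat V$ of multiplicity one, and every other factor occurs in a product of fewer than $e$ twists of $W$.
\end{lemma}
\begin{proof}
We may assume that $V$ is restricted. The first claim is Premet's theorem \cite{Pr} in type $A$. For the second, let $G\ne\SL(W)$ and let $W'$ be a maximal totally singular subspace of $W$. In both $V$ and $\hat V$, the weights of $G$ with coordinate sum $e$ span the irreducible $\GL(W')$-module with the given highest weight, by \cite{Sm}. So the highest weights of the other factors are partitions of smaller integers.
\end{proof}

\section{Some rank theory}

\begin{thm}\label{rank}
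Let $\psi$ be a form of rank $r\ge1$ on $X$, and let $M$ be a $kH$-module of rank at most $r$. Assume that $m\ge3r+1$; in type $\tS$ with $q$ odd, $m\ge3r$ suffices. Then every element of $f_\psi kHf_\psi$ acts on $M_\psi$ as an element of $k\Sigma$.
\end{thm}
\begin{proof}
We work in $\End(M)$, and write $\mathcal B$ for the image of $kP$. Since $f_\psi kPf_\psi=k\Sigma f_\psi$, it suffices to show that $f_\psi gf_\psi\in\mathcal B$ for all $g\in H$.

\emph{Step 1.} Let $Y\le X$ have dimension $r$. Let $e_Y\in kZ_Y$ be the sum of the idempotents of the nondegenerate forms; it commutes with $P_Y$. We claim that
\begin{equation}\label{local}
\text{each element of $L_Y$ acts on $e_YM$ as an element of $kQ_Y$.}
\end{equation}
A $U$-weight of $e_YM$ has rank exactly $r$ and is nondegenerate on $Y$. Hence its polar form is determined by its values on $Y\times X$, that is, by the restriction of the weight to $U\cap Q_Y$. Let $U^\circ=U$, except in type $\tS$ with $q$ even, where $U^\circ$ consists of the alternating matrices. The restriction of a weight to $U^\circ$ depends only on its polar form. So $U^\circ$ acts on $e_YM$ through $k[U\cap Q_Y]$. The elements of $P_Y$ which act through $kQ_Y$ form a normal subgroup containing $Q_Y$ and $U^\circ$. This subgroup contains $L_Y$, which proves \eqref{local}. As $Q_Y\le P$ and $P_Y=L_Y(P\cap P_Y)$, we obtain $he_Y=e_Yh\in\mathcal B$ for all $h\in P_Y$.

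\emph{Step 2.} Let $\rho(g)$ be the rank of the pairing of $X$ with $gX$, which is the codimension of $X\cap gX$ in $X$. Suppose that $\rho(g)\ge2r$. Let $\pi:X\to(gX)^*$ be given by the pairing, and let $A$ be the annihilator of $gR$. Both $R$ and $\pi^{-1}(A)$ have codimension at least $r$ in $X$. So some $r$-dimensional $Y\le X$ meets both trivially. Then $(Y^\perp\cap gX)+gR=gX$, and hence $R$ has a complement $Y'$ in $X$ with $Y\perp gY'$.

By Witt's lemma, some element of $P_Y$ moves $Y+gY'$ into $X$. Therefore $g=h_1h_2h_3$ with $h_1\in P_Y$, $h_2\in P$ and $h_3\in P_{Y'}$. By Step 1,
\[
f_\psi gf_\psi=f_\psi(e_Yh_1)h_2(h_3e_{Y'})f_\psi\in\mathcal B.
\]

\emph{Step 3.} Suppose that $\rho(g)<2r$. Write $X=X_0\oplus X'$ and $gX=X_0\oplus X''$ with $X_0=X\cap gX$. Then $X'\oplus X''$ is nondegenerate. Let $r'\in\{r+1,r+2\}$ be the least rank of a form which exceeds $r$. By the hypothesis on $m$, $\dim X_0\ge r'$. Choose a totally singular $X_1\le(X'\oplus X'')^\perp$ of dimension $r'$ with $X_1\cap X_0^\perp=0$.

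An element $1\ne z\in Z_{X_1}$ fixes $X''$, and the pairing of $X_0$ with $zX_0$ is nonzero. So $\rho(zg)>\rho(g)$. A nondegenerate character $\theta$ of $Z_{X_1}$ has rank $r'$ and hence does not occur in $M$. Consequently
\[
g=-\sum_{z\ne1}\theta(z)^{-1}zg\quad\text{in }\End(M).
\]
By downward induction on $\rho$, every $g$ is a linear combination of elements covered by Step 2.
\end{proof}

In particular, if $M$ is irreducible and $M_\psi\ne0$, then $M_\psi$ is an irreducible $k\Sigma$-module. Applying the theorem to a direct sum shows that $M_\psi$ determines $M$ among the irreducible modules of rank $r$.

\begin{lemma}\label{sigma}
Keep the hypotheses of Theorem \ref{rank}, assume that $M_\psi\ne0$, and write $X=Y\oplus R$. Then $\psi$ vanishes on $R$. In type $\tS$, the kernel of $\Sigma\to I$ acts on $M_\psi$ by scalars. If $m\ge3r+1$, then the subgroups $\SL(R)$ and $\Hom(Y,R)$ of $\GL(X)$ act trivially on $M_\psi$.
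\end{lemma}
\begin{proof}
Let $s\in\SL(R)$, or $s\in\GL(R)$ in type $\tS$. Then $s\in L_Y$, and $s\psi$ has radical $R$. By \eqref{local}, $s$ acts on $M_\psi$ as a combination of elements of $Q_Y$ which send $\psi$ to $s\psi$. Such elements stabilize $R$, so they are trivial on $X$ and lie in $Q_X$. Thus $s\psi=\psi$, which forces $\psi|_R=0$, and $s$ acts through $k[Q_Y\cap Q_X]$.

In type $\tS$ we have $Q_X=U$, so $s$ is a scalar. In general, $Q_Y\cap Q_X$ is generated modulo $U$ by Eichler transformations that commute with $\SL(R)$. Hence $\SL(R)$ acts as an abelian group, and it is perfect if $m\ge3r+1$. Finally $\Hom(Y,R)=[\Hom(Y,R),\SL(R)]$.
\end{proof}

\begin{lemma}\label{identify}
Let $H$ have type $\tU$ or $\tS$. Suppose that every $U$-weight of $W$ of rank $j$ defines an anisotropic space, and let $E_0$ be one of these spaces. Assume that $m\ge3j$, and that $m\ge3j+1$ in type $\tS$ with $q$ even. Then $W$ is a composition factor of $\omega_{E_0}$.
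\end{lemma}
\begin{proof}
In type $\tU$ the module $W$ is $Q$-special, and such a module is a Weil module by \cite{GMST}. In type $\tS$, let $\psi$ be the weight defining $E_0$ and put $M=W\oplus\omega_{E_0}$. By Theorem \ref{rank} and Lemma \ref{sigma}, the image of $f_\psi kHf_\psi$ in $\End(M_\psi)$ is spanned by lifts of the elements of $I$. By \eqref{model} these lifts permute the summands of $(\omega_{E_0})_\psi$ regularly, so they are linearly independent there. Hence the annihilator of $\omega_{E_0}$ in $kH$ does not contain an element acting as the identity on $W$. It therefore annihilates $W$.
\end{proof}

\section{The weight spaces of maximal rank}

Let $\psi_0$ be a $U$-weight of $W$ of rank $j$, and put $E_0=X/\operatorname{rad}\psi_0$. Then $W_i$ has the weight $c_i\psi_0$ for some $c_i\in\F_p^*$. In this section we assume that $r:=ej\le m$, and that $m\ge3j+1$ in type $\tS$ with $q$ even. Choose $\psi$ so that
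\[
E=E_1\perp\dots\perp E_e,\qquad E_i\cong c_iE_0.
\]
Put $\D=\{E_1,\dots,E_e\}$, and let $K$ be the stabilizer of $\D$ in $I$.

\begin{lemma}\label{top}
The module $V$ has rank $r$. We have $V_\psi=\bigoplus V_{\D'}$, where $\D'$ runs over the unordered orthogonal decompositions of $E$ into $j$-spaces, and $\Sigma$ permutes the summands accordingly. If $\D'$ is $I$-conjugate to $\D$, then $\dim V_{\D'}\ge(\dim W_{\psi_0})^e$.
\end{lemma}
\begin{proof}
A $U$-weight of $T$ is a sum of $e$ forms of rank at most $j$, so it has rank at most $r$. By Lemma \ref{hat}, $V_\psi\cong\hat V_\psi$.

Suppose that $\psi=\psi_1+\dots+\psi_e$, where $\psi_i$ is a weight of $W_i$ with radical $R_i$. Comparing ranks gives $R=\bigcap R_i$ and $E\cong\bigoplus X/R_i$. This is an orthogonal decomposition $\D'$, and the $\psi_i$ are the components of $\psi$. Thus $T_\psi=\bigoplus T_{\D'}$.

Consider the torus of $\GL(W)$ which is scalar on each $U$-weight space of $W$. Its character on $\bigotimes(W_i)_{\psi_i}$ determines the set of the $R_i$, and hence $\D'$. So the grading passes to the $\GL(W)$-subquotient $\hat V$. The dimension bound follows from the first part of Lemma \ref{hat}.
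\end{proof}

\begin{lemma}\label{osc}
Suppose that $H$ has type $\tU$, or type $\tS$ with $q$ odd, and that $W$ is a $Q$-special composition factor of $\omega_{E_0}$. Then $[I:K]\le b(I)$. Moreover $e$ and $q$ are bounded by an absolute constant.
\end{lemma}
\begin{proof}
The module $V$ is a composition factor of $\omega_E$. By \eqref{model}, $(\omega_E)_\psi$ is a free $kI$-module of rank $\delta^r$. The algebra $f_\psi kHf_\psi$ acts on it through the commutant of $I$, whose simple modules have dimension at most $\delta^rb(I)$. Since $V_\psi$ is a simple $f_\psi kHf_\psi$-module, $\dim V_\psi\le\delta^rb(I)$. On the other hand $\dim W_{\psi_0}\ge\delta^j$, because $Q_X$ acts there as a Heisenberg group if $\delta=q$. So $\dim V_\psi\ge[I:K]\delta^r$ by Lemma \ref{top}.

As $b(I)^2\le[I:Z(I)]$, we get $|I||Z(I)|\le|K|^2$. In type $\tU$, and in type $\tS$ with $j=1$ or $j=2$, this gives respectively
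\[
q^{e^2}\le(q+1)^{2e-1}e!^2,\qquad q^{e(e-1)/2}\le4^ee!^2,\qquad q^{e(2e-1)}\le(2q+2)^{2e}e!^2.
\]
Each inequality has only finitely many solutions with $e\ge2$.
\end{proof}

Part (a) of the next lemma adapts a standard test for the reducibility of induced modules; compare \cite{HHM}.

\begin{lemma}\label{mackey}
Assume that $m\ge3r+1$.
\begin{enumerate}[\rm(a)]
\item There is no $g\in I\setminus K$, unipotent in types $\tL$ and $\tO$, which commutes with every $h\in I$ that stabilizes both $\D$ and $g\D$.
\item In type $\tS$, the index $[I:K]$ divides the dimension of an irreducible $kI$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{rank}, $V_\psi$ is irreducible for $\Sigma$. As $\Sigma$ maps onto $I$, Lemma \ref{top} shows that $V_\psi$ is induced from $V_\D$. Part (b) now follows from Lemma \ref{sigma}.

Suppose that $g$ is as in (a). By Mackey's formula, it suffices to find a nonzero map $V_\D\to V_{g\D}$ which commutes with the stabilizer $J$ in $\Sigma$ of both $\D$ and $g\D$. Write $X=Y\oplus R$ and identify $Y$ with $E$. Lift $g$ to an element $\tilde g$ of a Levi complement of $P$ which is trivial on $N_0$ and acts on $R$ so as to correct the determinant. If $g$ is unipotent, we take $\tilde g$ unipotent and trivial on $R$. Put
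\[
A_g=|Q_X|^{-1}\sum_{u\in Q_X}u\tilde gu^{-1}.
\]
The group $J$ is generated by $Q_X$, $\Hom(Y,R)$ and elements of the Levi complement whose commutators with $\tilde g$ lie in $\SL(R)$. So $A_g$ commutes with $J$ on $V_\psi$, by Lemma \ref{sigma}. It maps $V_\D$ into $V_{g\D}$.

It remains to see that $A_g$ is invertible on $V_\psi$. This is clear if $N_0=0$. Otherwise, by Lemma \ref{sigma}, $Q_X$ acts as an extension of a group of scalars by $E\otimes N_0$, with nondegenerate commutator form. Let $A'_g$ be defined in the same way from $\tilde g^{-1}$. Then $A_gA_g'$ is the average of $v(u\tilde gu^{-1}\tilde g^{-1})v^{-1}$ over $u,v\in Q_X$. The average over $v$ vanishes unless $g$ fixes the image of $u$ in $E\otimes N_0$. In that case $u$ acts as a scalar times a product of Eichler transformations commuting with $\tilde g$, so the commutator acts trivially. Hence $A_gA_g'$ is a power of $p$ times the identity.
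\end{proof}

\section{Preliminary analysis}

We first dispose of groups of bounded rank.

\begin{prop}\label{bounded}
For fixed $n$, the value of $q$ is bounded.
\end{prop}
\begin{proof}
Let $q$ be large, and allow $c$ to depend on $n$. By Lemma \ref{dim}, $e\le c$. By \cite[Thm.\ 2.1]{Se2}, $b(H)\le c|H|_p$.

Suppose that $e\ge3$ and $W$ is $Q$-linear, with $W_\chi\ne0$ and $\chi\ne1$. Apply Lemma \ref{frob} to $P_1$, taking for $\Omega_0$ a set of $2e$ conjugates of $\chi$ under the centre of a Levi complement. The stabilizer of $\chi$ fixes all of these, so $|\Omega|^{e-1}\le c[H:P_1]$. This contradicts $2\alpha>\beta$.

Suppose that $e=2$. For $\SL_2(q)$, and for $\Sp_4(q)$ with $q$ even, we have $d^2/3>b(H)$ by \cite{LS}, which is impossible. For the other groups we quote three results.
\begin{itemize}
\item For $q>5$, a tensor product of two nontrivial irreducible $kH$-modules is reducible unless $H$ is symplectic and $q$ is even \cite[Thm.\ 1.1]{MT}.
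\item For $H=\Sp_{2m}(q)$ with $m\ge3$ and $q\ge4$ even, the product of $W$ with a twist of $W$ or $W^*$ is reducible \cite[Prop.\ 7.7]{MRT}.
\item For large $q$, if a restricted module of degree $2$ is irreducible for $H$, then $W$ is a Weil module \cite[Thms.\ 1.2, 3.1]{MMT}.
\end{itemize}
So $W$ is a Weil module when $e=2$, and $W$ is $Q$-special in all cases.

In type $\tU$ we have $d\ge q^{n-1}/c$ and $|H|_p=q^{n(n-1)/2}$. In type $\tS$ we have $|H|_p=q^{m^2}$, and counting weights gives $d\ge q^m/c$ if $j=1$ and $d\ge q^{2m-1}/c$ if $j=2$. Since $d^e\le cb(H)$, it follows that $ej\le m$. If $e\ge3$, then Lemma \ref{identify} applies. So in every case Lemma \ref{osc} bounds $q$.
\end{proof}

From now on $m$ is large and $q$ is arbitrary. The use of Heisenberg subgroups in the next proof comes from \cite{MT,MMT}.

\begin{lemma}\label{two}
If $e=2$, then $j$ is bounded by an absolute constant.
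\end{lemma}
\begin{proof}
Up to duality and twisting, $V$ is the only nontrivial $G$-composition factor of a module $\bar T$ equal to $W_1\otimes W_2$, $\Lambda^2W$ or (if $\ch(k)\ne2$) ${\rm Sym}^2W$. Also $\dim V>d^2/3$. Fix a large $i\equiv2\pmod4$ and suppose that $j\ge i+10$. Choose $Y\le X$ of dimension $i$ such that $\varphi=\psi_0|_Y$ is nondegenerate. The $P_Y$-orbit $\Omega$ of $\varphi$ is closed under multiplication by $\F_p^*$, since $i$ is even. Moreover $|Z_Y|\le c|\Omega|$ and $[H:P_Y]\le c|Q_Y|$.

The group $Q_Y$ has a unique irreducible module over $\varphi$, of dimension $[Q_Y:Z_Y]^{1/2}$. Let $B_\varphi$ be the fixed space of $Q_Y$ in $(W_1)_\varphi\otimes(W_2)_{-\varphi}$, and let $B=\bigoplus_{\varphi'\in\Omega}B_{\varphi'}$. Then $B$ is a $P_Y$-module, and
\begin{equation}\label{B}
[H:P_Y]\dim B\le c|Q_Y|\,|\Omega|\,\frac{(d/|\Omega|)^2}{[Q_Y:Z_Y]}\le cd^2.
\end{equation}

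We claim that $B_\varphi$ has nonzero image in $\bar T$. This is clear unless $p=2$ and $\bar T$ is a square. In that case $B_\varphi\cong M\otimes M$, where $M$ is the multiplicity space of $Q_Y$ in $W_\varphi$, and the interchange of factors acts as $\pm$ the usual one. So it suffices to show that $\dim M\ge2$. A $U$-weight extending $\varphi$ induces a form on the orthogonal complement of $Y$ in $X$, which we identify with $X/Y$. This form is constant on $Q_Y$-orbits. If $\dim M=1$, there is only one orbit, so the form is invariant under $\SL(X/Y)$. This is impossible, as it has rank $j-i>0$.

Let $A=Q_Y\SL(Y)L_Y$, which has index at most $cq^2$ in $P_Y$. Put $I_0=\Sp(Y)$ in type $\tO$, and $I_0=1$ otherwise. Choose an irreducible $I_0\times L_Y$-submodule $\tau\otimes\sigma$ of the image of $B_\varphi$. Then $\dim B\ge|\Omega|\dim\tau\dim\sigma$. The $A$-module generated by $\tau\otimes\sigma$ has an irreducible submodule $B'$ with $\dim B'\le b(\SL(Y))\dim\sigma$. By \cite{LMT}, $b(\SL(Y))\le ci^2|\SL(Y)|_p$. We show that $B'$ may be chosen so that
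\begin{equation}\label{gain}
\dim B'\le ci^2q^{-i/2}\dim B.
\end{equation}
In types $\tL$, $\tU$ and $\tS$ this holds because $|\SL(Y)|_p=q^{-i}|Z_Y|$. In type $\tO$ we have $|\SL(Y)|_p=|Z_Y|$. If $\tau$ is nontrivial, then $\dim\tau\ge(q^{i/2}-1)/2$ by \cite{LS}, and \eqref{gain} follows. If $\tau$ is trivial, we sum over $\SL(Y)/I_0$ to obtain a copy $B'$ of $\sigma$ fixed by $\SL(Y)$. This sum is nonzero, since for odd $p$ the forms $\varphi$ and $-\varphi$ have different Pfaffians and so are not $\SL(Y)$-conjugate.

For large $i$, \eqref{B} and \eqref{gain} give $[H:A]\dim B'<\dim V$. So the $H$-module generated by $B'$ has only trivial composition factors, and $H$ fixes $B'$ pointwise. Embedding $\bar T$ in $W_1\otimes W_2$, we get a nonzero $H$-fixed vector in $B$. It is an isomorphism $W_1^*\to W_2$, so all $Z_Y$-weights of $W_1$ lie in $\Omega$. But $\psi_0$ is degenerate on some $i$-dimensional subspace of $X$, a contradiction.
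\end{proof}

\begin{prop}\label{reduce}
For large $m$ we have $m\ge3ej+1$.
\end{prop}
\begin{proof}
Put $t=\lceil\log_2(6n)\rceil$, so that $2^t>2e$.

Suppose that $W$ is $Q$-linear. By Lemma \ref{two} we may assume that $e\ge3$. Let $\Omega$ be the $P_1$-orbit of a character $\chi\ne1$ with $W_\chi\ne0$. Then $\nu^{9/10}\le|\Omega|\le\nu$ and $[H:P_1]\le\nu$. By Witt's lemma, $\Omega$ contains a coset of a $t$-dimensional subspace of the character group. Taking $2e$ elements of this coset in Lemma \ref{frob} gives $(\nu^{9/10}/12e^2)^e\le\nu^{t+2}$. So $e\le2t+4$.

If $\dim W_\chi\ge2e$, then Lemma \ref{frob} with $\Omega_0=\{\chi\}$ gives $(\nu^{9/10}/6e)^e\le\nu^2$, which is false. Hence $d\le2e[H:P_1]|\Omega|\le\nu^3$. A form of rank $j$ has at least $|\F|^{jm/3}$ conjugates under $P$, and $\nu\le|\F|^{2m+2}$. So $j$ is bounded and $ej=O(\log m)$.

Now suppose that $W$ is $Q$-special, so that $j\le2$. The $P$-orbit $\Omega$ of $\psi_0$ has length at least $|\F|^{j(m-j)}$. Let $\Omega_0$ consist of $2e$ members of $\Omega$ whose radicals contain a fixed subspace of codimension $t+j$ in $X$. Since $[H:P]\le|\F|^{m^2/2+cm}$, Lemma \ref{frob} gives
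\[
\bigl(|\F|^{j(m-j)}/12e^2\bigr)^e\le|\F|^{m^2/2+cm+(t+j)m}.
\]
So $ej\le m$. By Lemmas \ref{identify} and \ref{osc}, $e$ is bounded.
\end{proof}

\section{The case of large rank}

We may now use Lemma \ref{mackey}. In each application, $h$ denotes an element of $I$ stabilizing $\D$ and $g\D$. Such an element permutes the members of $\D$ which are not in $g\D$.

\begin{lemma}\label{aniso}
The space $E_0$ has no nonzero singular vector. Hence $H$ has type $\tU$ with $j=1$, or type $\tS$ with $j\le2$, and $W$ is a composition factor of $\omega_{E_0}$.
\end{lemma}
\begin{proof}
Otherwise choose nonzero singular vectors $x_1\in E_1$ and $x_2\in E_2$, lying in opposite components in type $\tL$. Let $g=1+\gamma$ be the isometry with $\gamma(v)=(v,x_1)x_2\pm(v,x_2)x_1$. Then $gE_1$ is the graph of $\gamma:E_1\to E_2$, and $gE_2$ is the graph of $\gamma:E_2\to E_1$. The other $E_i$ are fixed. For $i=1,2$, the only member of $\D$ which meets $gE_i$ nontrivially is $E_i$. So $h$ permutes the two graphs as it permutes $E_1$ and $E_2$, and therefore it commutes with $\gamma$. This contradicts Lemma \ref{mackey}(a). As $\psi_0$ was an arbitrary weight of rank $j$, Lemma \ref{identify} applies.
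\end{proof}

\begin{lemma}
If $j=2$, then $e=2$ and $q\le3$.
\end{lemma}
\begin{proof}
Suppose that $e\ge3$. Choose nonzero $x_i\in E_i$ such that $z=x_1+x_2+x_3$ is nonsingular, and let $g$ be the reflection in $z$. Again $E_i$ is the only member of $\D$ meeting $gE_i$. The projection of $gE_1$ to $E_2\perp E_3$ is $\langle x_2+x_3\rangle$, and similarly for $gE_2$ and $gE_3$. So $h$ permutes $x_1,x_2,x_3$ up to a common scalar, and it commutes with $g$. This is a contradiction.

Thus $e=2$, $I={\rm O}_4^+(q)$ and $[I:K]=q^2(q-1)^2/4$. The group $I$ lies in an extension of a quotient of $\GL_2(q)^2$ by a group of order $2$. So $b(I)\le2(q+1)^2$, and Lemma \ref{mackey}(b) gives $q\le4$. If $q=4$, then $I=A_5\wr S_2$ and $[I:K]=36$. The irreducible degrees of $I$ have the form $a^2$ or $2aa'$ with $a,a'\in\{1,3,4,5\}$, and none is divisible by $36$.
\end{proof}

For the rest of this section $j=1$ and $E_i=\langle x_i\rangle$. Isometric lines are given generators of the same norm. For $a\in\F$, write $|a|=a^{q+1}$ in type $\tU$ and $|a|=a^2$ in type $\tS$.

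\begin{lemma}\label{J}
Suppose that $E_1,\dots,E_w$ are isometric, where $w\ge3$, and put $z=x_1+\dots+x_w$. Let $0\ne a\in\F$. Define $g$ by $gx_i=x_i+az$ for $i\le w$ and $gx_i=x_i$ for $i>w$. If $g\in I$, then $|1+a|=|a|$.
\end{lemma}
\begin{proof}
Otherwise, for $i\le w$, the line $gE_i$ singles out the $i$th coordinate. After multiplying $h$ by a permutation of $x_1,\dots,x_w$, which commutes with $g$, we may assume that $h$ fixes $E_1,\dots,E_w$. It then fixes each $gE_i$ with $i\le w$. As $w\ge3$, it is scalar on $\langle x_1,\dots,x_w\rangle$, and so commutes with $g$. This contradicts Lemma \ref{mackey}(a).
\end{proof}

\begin{lemma}
In type $\tU$, either $q=2$ and $e\le3$, or $q=3$ and $e=2$.
\end{lemma}
\begin{proof}
If $e=2$, then Lemma \ref{osc} gives $q(q-1)/2\le b(\GU_2(q))\le q+1$, so $q\le3$. For larger $e$ we use Lemma \ref{J}, noting that $|1+a|-|a|=1+a+a^q$. If $q=2$, take $w=4$ and $a=1$. If $p=3$, take $w=3$ and $a\ne0$ with $a+a^q=0$. Otherwise take $w=3$ and $a=(\zeta-1)/3$, where $\zeta^{q+1}=1\ne\zeta^3$. In each case $g$ is unitary and $1+a+a^q\ne0$.
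\end{proof}

\begin{lemma}\label{sp}
In type $\tS$ with $j=1$, either $q=3$ and $e\le4$, or $q\in\{5,7,9\}$ and $e=2$. All the $E_i$ are isometric unless $q=3$ and $e\le3$.
\end{lemma}
\begin{proof}
The rotation group of $E_1\perp E_2$ is cyclic of order $q\pm1$; let $g$ generate it. This group meets $K$ in a subgroup of order $4$ if $E_1\cong E_2$. Otherwise the intersection has order $2$, and the rotation group has no element of order $4$. So $g^2\notin K$ if $q\ge11$, and also if $q\ge5$ and $E_1\not\cong E_2$. If $h$ induced a reflection on the plane, we would have $g\D=hg\D=g^{-1}\D$, that is, $g^2\in K$. So in these cases $h$ commutes with $g$, a contradiction. Hence $q\le9$, and all the $E_i$ are isometric if $q\ge5$.

We next apply Lemma \ref{J} to the reflection in $z$, for which $a=-2/w$. With $w=3$, it excludes $e\ge3$ for $q=5,7$. With $w=5$, it shows that no five lines are isometric if $p=3$. For $q=9$ and $e=3,4$, the index $[I:K]$ is $30$, respectively $2700$. This exceeds $[I:Z(I)]^{1/2}$, which is $\sqrt{720}$, respectively $720$, contrary to Lemma \ref{mackey}(b).

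Finally let $q=3$, and suppose that $E_1\cong E_2\cong E_3\not\cong E_4$. Let $g$ be the reflection in the nonsingular vector $z=x_1+\dots+x_4$. Then $u=g^{-1}hgh^{-1}$ lies in $K$, and is the product of the reflections in $z$ and $hz$. If $u\ne1$, then $[E,u]$ is a plane containing $z$, so $u$ fixes none of $x_1,\dots,x_4$. But $u$ is a signed permutation of these vectors which preserves $E_4$, and this forces $\dim[E,u]\ge3$. So $u=1$, a contradiction. The only remaining case with $e\ge4$ and nonisometric lines has two lines of each kind. There $I={\rm O}_4^+(3)\cong W(F_4)$ and $[I:K]=18>16\ge b(I)$.
\end{proof}

Together with Proposition \ref{bounded}, these lemmas show that one of (a)--(d) of Theorem \ref{main} holds.

\section{The nonrestricted case}

The following lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
Only one of the weights $\mu_s$ is nonzero.
\end{lemma}
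\begin{proof}
We first show that each $W_i$ is isomorphic to $W_1$ or $W_1^*$ as an $H$-module. A Weil module is the only nontrivial modular constituent of an ordinary Weil character. In cases (a)--(c), the field of values of that character is $\mathbb Q$ or an imaginary quadratic field, unless $q=5$. This gives the claim for $q\ne5$. If $q=5$, then the $E_i$ are isometric by Lemma \ref{sp}, so the $W_i$ are isomorphic.

In case (d), Lemma \ref{sigma} shows that the stabilizer of $\psi_0$ acts on $W_{\psi_0}$ through the product of ${\rm O}_2^-(q)$ and scalars of order dividing $2p$. Here ${\rm O}_2^-(q)$ is $S_3$ or $D_8$, so the Brauer character of $W_{\psi_0}$ takes values in $\mathbb Q(\sqrt{-3})$. Since $W_{\psi_0}$ determines $W$, the claim follows.

Suppose now that two of the $\mu_s$ are nonzero. By the claim, $H$ acts irreducibly on a twist of a tensor product of two nontrivial restricted $G$-modules. By \cite[1.6]{Se1}, such a product can be irreducible for a classical group $G$ only in characteristic $2$ and in type $B_\ell$ or $C_\ell$, with one of the highest weights involving $\lambda_\ell$. As $e\le4$, this is not the case.
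\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
The modules in Theorem \ref{main} are $Q$-special, except for the unitary Weil modules of $\Sp_{2m}(2)$. For these, $\dim W_\chi\le4^mc/2^\alpha$ is bounded. So $L_\chi^\infty$ acts trivially on $W_\chi$ when $m$ is large.
\end{proof}

\section{The examples}

In this section we prove Theorem \ref{examples}. Let $\ch(k)=0$ for the moment. By Theorem \ref{main}, only cases (a) and (b) have to be considered. Let $E=E_1\perp\dots\perp E_e$ and $K\le I$ be as before. For an irreducible $kK$-module $\tau$, put $\omega[\tau]=\Hom_K(\tau,\omega_E)$. We write $\mathbb S_\mu$ for the Schur functor of a partition $\mu$.

\medskip\noindent\emph{The groups $\Sp_{2m}(3)$, $m\ge4$.}
We have $\omega_{E_1}=W^+\oplus W^-$, the spaces of even and odd functions on $\Hom(X,E_1)$, of dimensions $(3^m\pm1)/2$. The group $K$ acts on $\omega_E$ by permuting factors and by the parity operator on each factor. Montealegre-Mora and Gross \cite{MG} prove that, for $e\le m$,
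\[
\omega_E\cong\bigoplus_{S}\ \bigoplus_{\sigma\in{\rm Irr}\,{\rm O}(S^\perp/S)}\Ind_{I_S}^I(\sigma)\otimes\eta(\sigma).
\]
Here $S$ runs over the totally singular subspaces of $E$ up to conjugacy, and $I_S$ is the stabilizer of $S$. The $\eta(\sigma)$ are pairwise nonisomorphic irreducible $H$-modules of rank $\dim S^\perp/S$. Let $\Gamma_S$ be the subgroup of $K\cap I_S$ acting trivially on $S^\perp/S$; it grows with $S$. Frobenius reciprocity gives two criteria.
\begin{enumerate}[(i)]
\item The rank $e$ part of $\omega[\tau]$ is irreducible if and only if $\Ind_K^I\tau$ is irreducible.
\item The module $\omega[\tau]$ has no constituent of smaller rank if and only if $\tau^{\Gamma_S}=0$ for every singular line $S$.
\end{enumerate}

Suppose first that the $E_i$ are isometric and $e\in\{3,4\}$. Then $\mathbb S_\mu W^\pm=\omega[\tau]$, where $\tau$ is the Specht module of $\mu$ with each sign change acting as $\pm1$. Every singular line is $K$-conjugate to $S=\langle x_1+x_2+x_3\rangle$. The group $\Gamma_S\cong S_3$ is generated by $(123)$ and by the product of $(12)$ with the sign changes of $x_1,x_2,x_3$. So (ii) holds for $W^+$ exactly when $\mu$ has at most two columns, and for $W^-$ exactly when $\mu$ has at most two rows.

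If $e=3$, then $K=I$ and (i) always holds. If $e=4$, then $K=W(B_4)$ has index $3$ in $I=W(F_4)$. The kernel of the action of $I$ on the three conjugates of $\D$ is $D=W(D_4)$, of index $6$, and $\tau|_D$ is irreducible.
\begin{itemize}
\item For $\mu=(4)$, $(2,2)$ or $(1^4)$, the module $\tau|_D$ is trivial on $O_2(D)$ and is $I$-invariant. It has multiplicity $3$ in $\Ind_K^I\tau$. As $3^2>[I:D]$, the induced module is reducible.
\item For $\mu=(3,1)$ or $(2,1,1)$, the kernel of $\tau|_D$ is the group of even sign changes, which determines $\D$. So $\tau|_D$ has three distinct conjugates, and $\Ind_K^I\tau$ is irreducible.
\end{itemize}
Thus the irreducible modules of degree $4$ obtained here are $\mathbb S_{(2,1,1)}W^+$ and $\mathbb S_{(3,1)}W^-$.

By Lemma \ref{sp}, it remains to consider $e=3$ with $E_1\cong E_2\not\cong E_3$. Here $W=W^\pm$, and $\omega[\tau]$ is ${\rm Sym}^2W\otimes W^*$ or $\Lambda^2W\otimes W^*$; put $\epsilon=1$ or $\epsilon=-1$ accordingly. In either case $\omega[\tau]=V\oplus W$. There are four singular lines, so the part of $\omega_E$ of rank less than $3$ consists of four copies of $\omega_{E_1}$. These are the copies arising from the invariants in $\omega_{E_i}\otimes\omega_{E_3}$ for $i=1,2$. Hence $V$ is the rank $3$ part of $\omega[\tau]$. The group $I$ is the monomial group of the basis $x_1+x_2$, $x_1-x_2$, $x_3$, and $K$ is the stabilizer of $E_3$. The reflections in these three vectors act on $\tau$ as $\epsilon,\epsilon,\pm1$. So $\Ind_K^I\tau$ is irreducible exactly when $\epsilon=\mp1$. This completes the first two rows of the table.

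\medskip\noindent\emph{The groups $\SU_n(2)$.}
Here $e=3$, $I=\GU_3(2)=3^{1+2}{:}\SL_2(3)$ and $K=3\wr S_3$ has index $4$. The Weil representation $\omega$ is self-dual and is the sum of the three Weil modules. Moreover $\omega\otimes\omega$ is the permutation module on $N$, by \cite{Ger}. So $\dim\End_H(\omega^{\otimes3})$ is the number of $H$-orbits on $N^3$, which by Witt's lemma is $1+21\cdot2+21\cdot2^4+2^9=891$.

The invariant tensors in pairs of factors give nine independent copies of $\omega$ in $\omega^{\otimes3}$. These contribute $3\cdot81=243$ to this dimension. By \eqref{model}, $kI$ acts faithfully on the rank $3$ part, which contributes at least $|I|=648$. As $243+648=891$, the rank $3$ part is the common kernel of the contractions, and its commutant is $kI$. Thus $V$ is the rank $3$ part of $\omega[\tau]$ for the appropriate $\tau$, and criterion (i) holds.

If $V$ involves both $W$ and $W^*\not\cong W$, then $\dim\tau=3$ and $\dim\Ind_K^I\tau=12>9=b(I)$. Otherwise $\tau$ is a Specht module of $S_3$ tensored with a linear character. Note that $[K,K]=O_3(I)$. If $\tau$ is linear, then $\Ind_K^I\tau$ is a $4$-dimensional module for $\SL_2(3)$, and so is reducible. If $\dim\tau=2$, then $\tau$ contains a nontrivial linear character of $O_3(I)$. This character has eight $I$-conjugates, so the $8$-dimensional module $\Ind_K^I\tau$ is irreducible. This gives the third row.

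\medskip\noindent\emph{Positive characteristic.}
Let $H=\Sp_{2m}(3)$ and $\ch(k)\ge5$, and let $V$ be $\mathbb S_{(2,1,1)}W^+$ or $\mathbb S_{(3,1)}W^-$. As $|K|=384$ is invertible in $k$, the module $V$ is irreducible for $G$ and is the summand of $\omega_E$ cut out by an idempotent of $kK$. The Weyl operators identify $\End(\omega_E)$ with the permutation module on $N^4$, so its $H$-invariants are compatible with reduction from characteristic $0$. Hence $\End_H(V)=k$.

Let $\iota$ be the automorphism of $H$ induced by a similitude with multiplier $-1$. It sends each element to a conjugate of its inverse \cite{Wo}. So $B^\iota\cong B^*$ for every irreducible $kH$-module $B$. Since Schur functors of degree $4$ commute with duality here, also $V^\iota\cong V^*$. An irreducible submodule $B$ of $V$ is therefore a quotient of $V$ as well. As $\End_H(V)=k$, we conclude that $B=V$. This proves Theorem \ref{examples}.

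\begin{proof}[Proof of Corollary \ref{square}]
The module $\Lambda^2W^+$ has dimension $(3^{2m}-1)/8$. Its alternating square is $\mathbb S_{(2,1,1)}W^+$, which is irreducible. Hence $\Lambda^2W^+$ is irreducible too.
\end{proof}

\end{document}
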